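\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Diff}[1]{\mathrm{Diff}_{#1}}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{An Elementary Proof of the Classification of\\ Discrete Temporal Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodirsky, Martin, and Mottet classified the constraint satisfaction problems given by finitely many relations with first-order definitions in $(\Z;<)$. Each of them is in Ptime, is NP-complete, or coincides with a problem over a finite domain or over $(\Q;<)$. We give a short, self-contained proof of this theorem, including the description of the tractable cases and their algorithms. The proof works directly with sets of integers, and obtains hardness from 3-SAT and 3-colourability alone.
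\end{abstract}

\tableofcontents

\section{Introduction}
\begin{flushright}
\emph{``Simplex sigillum veri.''}\footnote{\emph{``The simple is the seal of the true.''}} Motto of Herman Boerhaave
\end{flushright}
In a \emph{constraint satisfaction problem} (CSP) we are asked whether some variables can be given values so that a list of constraints holds. The complexity of the problem depends on the \emph{constraint language}, that is, on the relations from which the constraints may be built. Over a finite domain, every language gives a problem that is in Ptime or NP-complete. This was conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}.

Over infinite domains, one usually classifies the languages that are first-order definable in a fixed structure. Bodirsky and K\'ara~\cite{BK} did so for $(\Q;<)$. Bodirsky, Dalmau, Martin, Mottet, and Pinsker~\cite{BDMMP} treated the locally finite languages over the integers with successor. The classification of \emph{discrete temporal CSPs} by Bodirsky, Martin, and Mottet~\cite{BMM} extends both results to the languages definable in $(\Z;<)$. Its proof is long. It first reduces to languages that contain the successor relation, by analysing the endomorphisms of a saturated model. It then divides these languages into three families, using normal forms of formulas and several results from~\cite{BDMMP}.

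The closest work to ours is that of Pieper~\cite{Pieper}. He showed that one step of~\cite{BMM} is false: a language with successor need neither pp-define $<$ nor be definable from successor. He gave a corrected, self-contained proof along the original lines, in which the reduction to successor is derived from general results on endomorphisms of saturated structures. His paper also covers infinite signatures, a uniform algorithm, and other base structures, none of which we consider.

The proof given here needs no saturated model, no Galois connection, and no earlier classification. We study the sets $S\subseteq\Z$ for which the constraint $y-x\in S$ can be expressed. The reduction to successor consists of two lemmas: we rescale the language as far as possible, and show that every obstacle to defining successor either allows further rescaling or settles the problem. Once successor is available, a single integer $d\geq0$, the \emph{period}, governs the classification. For $d\geq1$, one gadget proves NP-hardness unless the language is closed under maxima, or under minima, of tuples that are congruent modulo $d$. For $d\neq1$, one induction shows that coordinates with unbounded differences can be pulled apart simultaneously. This yields both the Horn case ($d=0$) and the modular case ($d\geq2$). Apart from standard facts about first-order definability in $(\Z;<)$ and $(\Z;\suc)$, we use only the NP-hardness of 3-SAT and 3-colourability~\cite{GJ}.

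Several ingredients come from earlier work. Shifting clusters and rescaling are taken from~\cite{BMM}. The contraction and sign arguments in Lemma~\ref{lem:bounded} go back to~\cite{BDMMP} and reappear in~\cite{BMM}. Lemma~\ref{lem:unbounded} is a finite counterpart of the spreading results in~\cite{BMM} and~\cite[Section~3]{Pieper}; the latter also argues with a minimal configuration. Lemmas~\ref{lem:period}(a) and~\ref{lem:hard} replace results of~\cite{BDMMP} on progressions and on hardness, and Lemma~\ref{lem:hard} is in the spirit of the maximality theorem for max-closed constraints of Jeavons and Cooper~\cite{JC}. Lemma~\ref{lem:separate} replaces the two reductions to binary relations in~\cite{BMM}. The algorithms are variants of those in~\cite{BDMMP,BMM,JC}. We prove all of these statements below. Our contribution is the short route through the whole theorem, and we claim no priority for individual lemmas over their counterparts in~\cite{BDMMP,BMM,Pieper}.

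Sections~\ref{sect:prelims} and~\ref{sect:sets} introduce the problems and our tools, and Section~\ref{sect:results} states the theorem. The reduction to successor is in Section~\ref{sect:succ} and the algorithms are in Section~\ref{sect:algs}. Section~\ref{sect:class} completes the proof, and Section~\ref{sect:open} lists some questions.

\section{Discrete Temporal CSPs}\label{sect:prelims}

All signatures are finite and relational. An \emph{instance} of $\Csp(\Gamma)$ is a finite conjunction of atomic formulas, called \emph{constraints}, and the task is to decide whether it has a \emph{solution}, that is, a satisfying assignment in $\Gamma$. Equality constraints can be removed by identifying variables. We write $\Gamma[F]$ for the substructure induced on $F$. A \emph{reduct} of a structure is a structure on the same domain whose relations are first-order definable in it.

\begin{definition}
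The problems $\Csp(\Gamma)$, where $\Gamma$ is a reduct of $(\Z;<)$, are called \emph{discrete temporal CSPs}.
\end{definition}

\begin{example}
For $S\subseteq\Z$ let $\Diff{S}=\{(x,y)\mid y-x\in S\}$. If $S$ is finite or cofinite, then $(\Z;\Diff{S})$ is a reduct of $(\Z;<)$. The \emph{successor relation} is $\suc=\Diff{\{1\}}$.
\end{example}

Fix an integer $q\geq1$. Two integers are \emph{close} if their distance is at most $q$. An equation $x_i=x_j+c$ is \emph{short} if $|c|\leq q$, and $E(a)$ denotes the set of short equations satisfied by a tuple $a$. Quantifier elimination gives the following descriptions of a relation $R\subseteq\Z^n$.
\begin{itemize}
\item $R$ is definable in $(\Z;<)$ if and only if, for some $q$, membership of $a$ in $R$ depends only on $E(a)$ and on the order of the entries of $a$. We then say that $R$ has \emph{degree at most $q$}.
\item $R$ is definable in $(\Z;\suc)$ if and only if, for some $q$, membership depends only on $E(a)$.
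\end{itemize}
From now on $\Gamma$ is a reduct of $(\Z;<)$, and $q$ bounds the degrees of the relations under discussion. Note that translations of $\Z$ are automorphisms of $\Gamma$.

Cutting a finite set of integers at every gap larger than $q$ splits it into \emph{clusters}. The clusters of a tuple or an assignment are those of its set of values; we also view them as sets of coordinates. The following is immediate from the definition of degree, and we use it without further reference.

\begin{lemma}[Shifting]
Translate each cluster of a tuple in $R$, or of a solution of an instance, by its own amount. If the clusters keep their order and the gaps between them remain larger than $q$, then the result is again in $R$, or again a solution.
\end{lemma}

\begin{proposition}\label{prop:np}
A satisfiable instance of $\Csp(\Gamma)$ with $n$ variables has a solution with values in $[0,(q+1)n]$. In particular, $\Csp(\Gamma)$ is in NP.
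\end{proposition}
\begin{proof}
Shrink every gap between clusters to $q+1$, and translate the least value to $0$.
\end{proof}

\section{The Approach via Sets of Differences}\label{sect:sets}

A relation is \emph{pp-definable} in $\Gamma$ if it is defined by an existentially quantified conjunction of atomic formulas, equalities included. Replacing constraints by their definitions shows that such relations may be used in reductions to $\Csp(\Gamma)$~\cite{JCG}. An operation \emph{preserves} a relation if applying it coordinatewise to tuples of the relation gives a tuple of the relation. It preserves $\Gamma$ if it preserves all relations of $\Gamma$. The unary operations that do so are the \emph{endomorphisms}, and they form the monoid $\End(\Gamma)$. They preserve all pp-definable relations.

\begin{definition}
A set $S\subseteq\Z$ is a \emph{pp-set} of $\Gamma$ if $\Diff{S}$ is pp-definable in $\Gamma$.
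\end{definition}

For example, the values taken by $x_i-x_j$ on a pp-definable relation form a pp-set.

\begin{lemma}\label{lem:sets}
\begin{enumerate}
\item[(a)] The set $\{0\}$ is a pp-set. If $S$ and $T$ are pp-sets, then so are $S\cap T$, $S+T$, and $-S$. Membership of $k$ in a pp-set is constant for all large $k$, and also for all large $-k$.
\item[(b)] For a finite set $F\subseteq\Z$ and $a,b\in F$, the set
\[S_F(a,b)=\{h(b)-h(a)\mid h\text{ is a homomorphism }\Gamma[F]\to\Gamma\}\]
is a pp-set containing $b-a$. Every pp-set containing $b-a$ includes $S_F(a,b)$ for all sufficiently large $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use equality, conjunction, composition, and exchange of the two variables. The last claim holds because $\Diff{S}$ has finite degree. For (b), take one variable for each element of $F$, form the conjunction of all atomic facts of $\Gamma[F]$, and project onto the variables for $a$ and $b$. If a pp-formula holds for $(a,b)$ and $F$ contains witnesses for its quantifiers, then it holds for every $(h(a),h(b))$.
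\end{proof}

\section{Statement of Results}\label{sect:results}

\begin{definition}[\cite{BDMMP}]
For $d\geq1$, let $\max_d(x,y)$ be $\max(x,y)$ if $x\equiv y\pmod d$, and $x$ otherwise. Define $\min_d$ in the same way from $\min$. These operations are the \emph{modular max} and \emph{modular min} operations.
\end{definition}

Let $\Q.\Z$ be $\Q\times\Z$ with the lexicographic order. It satisfies the same first-order sentences as $(\Z;<)$. For a reduct $\Delta$ of $(\Z;<)$, let $\Q.\Delta$ be the structure on $\Q.\Z$ defined by the same formulas.

\begin{theorem}[Bodirsky, Martin, and Mottet~\cite{BMM}]\label{thm:main}
For every finite-signature reduct $\Gamma$ of $(\Z;<)$ there is a structure $\Delta$ with $\Csp(\Delta)=\Csp(\Gamma)$ for which at least one of the following holds.
\begin{enumerate}
\item $\Delta$ is finite.
\item $\Delta$ is a reduct of $(\Q;<)$.
\item $\Delta$ is a reduct of $(\Z;<)$, and some modular max or modular min preserves $\Delta$.
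\item $\Delta$ is a reduct of $(\Z;\suc)$, and some binary injective function preserves $\suc$ and $\Q.\Delta$.
\item $\Csp(\Gamma)$ is NP-complete.
\end{enumerate}
Whenever 3 or 4 holds, $\Csp(\Gamma)$ is in Ptime.
\end{theorem}

The function in case~4 is defined on $\Q.\Z$, as it is in the proofs of~\cite{BMM}. It cannot be defined on $\Z$, because a function $\Z^2\to\Z$ that preserves $\suc$ maps every diagonal onto $\Z$. We need $\Q.\Z$ only to state this case and to translate it into a finite condition (Lemma~\ref{lem:horn}).

CSPs of finite structures~\cite{Bulatov,Zhuk} and of finite-signature reducts of $(\Q;<)$~\cite{BK} are in Ptime or NP-complete. So Theorem~\ref{thm:main} gives the same dichotomy for all discrete temporal CSPs. Its proof does not use these results.

\section{Definability of Successor}\label{sect:succ}

This section proves the following reduction.

\begin{theorem}\label{thm:reduce}
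$\Csp(\Gamma)$ is NP-hard, or it equals $\Csp(\Delta)$ where $\Delta$ is a finite structure, a reduct of $(\Q;<)$, or a reduct of $(\Z;<)$ in which $\suc$ is pp-definable.
\end{theorem}

\begin{definition}
An integer $m\geq1$ is a \emph{scale} of $\Gamma$ if every satisfiable instance has a solution whose values are all congruent modulo $m$. An integer is \emph{bounded} if it belongs to a finite pp-set of $\Gamma$.
\end{definition}

By Lemma~\ref{lem:sets}(a), the bounded integers form a subgroup of $\Z$. We distinguish whether or not it is all of $\Z$.

\subsection{Unbounded differences}

\begin{lemma}\label{lem:unbounded}
If $1$ is not bounded, then $\Gamma$ has a scale larger than $1$.
\end{lemma}
\begin{proof}
Let $g\Z$ be the group of bounded integers, with $g=0$ or $g\geq2$. Fix a satisfiable instance.

\emph{Case $g\geq2$.} Choose a solution whose set of values $A$ meets as few residue classes modulo $g$ as possible, and suppose that $a,b\in A$ are incongruent. By Lemma~\ref{lem:sets}(b) there are a finite $F\supseteq A$ and a $C\geq q$ such that every homomorphism $h\colon\Gamma[F]\to\Gamma$ maps congruent elements of $A$ to congruent integers at distance at most $C$. As $b-a$ is not bounded, $S_F(a,b)$ is infinite, so we can choose $h$ with $|h(b)-h(a)|>C|A|$. Then $h(A)$ has a gap larger than $C$ between $h(a)$ and $h(b)$, and congruent elements of $A$ are mapped to the same side of it. Widen this gap until the images of $a$ and $b$ are congruent. The resulting solution meets fewer residue classes, a contradiction. So $g$ is a scale.

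\emph{Case $g=0$.} Choose a solution with as few values as possible and, subject to this, with as many clusters as possible. Let $A$ be its set of values, with clusters $A_1<\dots<A_k$, and put $n=|A|$ and $w=\max A-\min A$. It suffices to show that all clusters are singletons, since we can then shift them into $2\Z$. So suppose that $a,b\in A_r$ are distinct.

Call $\bigcup_i(A_i+t_i)$ a \emph{placement} if $t_1\leq\dots\leq t_k$. Every placement is the set of values of a solution. Put $N=n^2(2q+1)w$ and $t_r=0$, and for $i\neq r$ let $t_i$ range over the $N$ integers in $[(i-r)N,(i-r+1)N)$. Let $F$ be a finite interval containing all the resulting placements. As $b-a$ is not bounded, some homomorphism $h\colon\Gamma[F]\to\Gamma$ has $|h(b)-h(a)|>qn$.

By the minimality of $n$, the map $h$ is injective on every placement inside $F$. If $k\geq2$, then any two points of $F$ at distance at least $w$ are the endpoints of a placement, so every fibre of $h$ has at most $w$ elements. Now choose the $t_i$ independently and uniformly from their ranges. For $x\in A_i$ and $y\in A_j$ with $i\neq j$, at least one of $t_i,t_j$ is random. Hence $h(x+t_i)$ and $h(y+t_j)$ are close with probability at most $(2q+1)w/N=1/n^2$. There are fewer than $n^2$ such pairs, so for some choice none of these events occurs.

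For this choice, the image of the placement under $h$ is the set of values of a solution, and it has $n$ elements. None of its clusters meets two of the sets $h(A_i+t_i)$, and $h(a)$ and $h(b)$ lie in different clusters. So it has more than $k$ clusters, a contradiction.
\end{proof}

\subsection{Bounded differences}

\begin{lemma}\label{lem:bounded}
Suppose that $1$ is bounded and is the only scale of $\Gamma$. Then $\Csp(\Gamma)$ is the CSP of a finite structure, or it is NP-hard, or $\suc$ is pp-definable in $\Gamma$.
\end{lemma}
\begin{proof}
Every integer $k$ is bounded, so it lies in a smallest pp-set $S_k$, which is finite. We claim that for every $x\in\Z$,
\begin{equation}\label{eq:endo}
S_k=\{e(x+k)-e(x)\mid e\in\End(\Gamma)\}.
\end{equation}
The inclusion $\supseteq$ is clear. For the converse we may assume that $x=0$. Let $l\in S_k$. By Lemma~\ref{lem:sets}(b), for each $n\geq|k|$ there is a homomorphism $h_n\colon\Gamma[\{-n,\dots,n\}]\to\Gamma$ with $h_n(0)=0$ and $h_n(k)=l$. For each $y$, the value $h_n(y)$ lies in the finite set $S_y$ once $n$ is large. So a diagonal subsequence converges pointwise, and its limit is the required endomorphism.

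Let $\lambda(k)$ and $\mu(k)$ be the least and the greatest absolute value of an element of $S_k$. Since $S_{-k}=-S_k$, and $S_l\subseteq S_k$ for $l\in S_k$, we have $\lambda(\lambda(k))=\lambda(k)$ and $\mu(\mu(k))=\mu(k)$.

Suppose first that $\lambda(k)\leq C$ for all $k$, and put $C'=\max\{\mu(l)\mid |l|\leq C\}$. Given a solution of an instance, go through the pairs of variables. For each pair, apply an endomorphism that brings its two values within distance $C$. Under the later endomorphisms they stay within distance $C'$. Hence $\Gamma$ has the same CSP as $\Gamma[\{0,\dots,C'\}]$.

Otherwise there is a $k>\mu(1)$ with $\lambda(k)=k$. Let $e\in\End(\Gamma)$. The difference $e(x+k)-e(x)$ has absolute value at least $k$, and it changes by at most $2\mu(1)<2k$ when $x$ increases by one. So it has a constant sign $\varepsilon_e\in\{1,-1\}$. Consider the group
\[G=\{t\in\Z\mid e(x+t)-e(x)=\varepsilon_e t\text{ for all }e\in\End(\Gamma)\text{ and }x\in\Z\}.\]
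Every number $t=\mu(j)$ lies in $G$. Indeed, taking $t$ steps of length $k$, and then $k$ steps of length $t$, gives
\[kt\;\leq\;\varepsilon_e\bigl(e(x+kt)-e(x)\bigr)\;=\;\sum_{i=0}^{k-1}\varepsilon_e\bigl(e(x+it+t)-e(x+it)\bigr).\]
Each summand is at most $\mu(t)=t$, so each equals $t$.

Thus $G=m\Z$ for some $m\geq1$. All endomorphisms preserve congruence modulo $m$. By~\eqref{eq:endo}, any two integers $x$ and $x+j$ are made congruent by some endomorphism, because $\mu(j)\in G$. Treating the pairs of variables one at a time as above, we see that $m$ is a scale. So $m=1$, and every endomorphism has the form $x\mapsto\pm x+c$.

If the sign is always positive, then $S_1=\{1\}$ and $\suc$ is pp-definable. Otherwise $S_1+S_3=\{\pm1\}+\{\pm3\}=\{\pm2,\pm4\}$ is a pp-set. The graph $(\Z;\Diff{\{\pm2,\pm4\}})$ contains the triangle $0,2,4$ and is properly coloured by residues modulo $3$. Its CSP is therefore 3-colourability.
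\end{proof}

\subsection{Defining successor}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
For a scale $m$, let $\Gamma/m$ be the structure on $\Z$ in which a relation holds for a tuple $a$ if and only if it holds for $ma$ in $\Gamma$. Its relations have degree at most $q$, so it is a reduct of $(\Z;<)$, and it has the same CSP as $\Gamma$.

If some scale $m$ exceeds $q$, then membership in the relations of $\Gamma/m$ depends only on the order of the entries. The same order conditions define a reduct of $(\Q;<)$ with the same CSP. Otherwise, let $m$ be the largest scale. If $m'$ is a scale of $\Gamma/m$, then $mm'$ is a scale of $\Gamma$, so $m'=1$. By Lemma~\ref{lem:unbounded}, the integer $1$ is bounded for $\Gamma/m$, and Lemma~\ref{lem:bounded} applies to $\Gamma/m$.
\end{proof}

\section{Tractable classes}\label{sect:algs}

We now give algorithms for cases 4 and 3 of Theorem~\ref{thm:main}. Both use that a system of equations $x=y+c$, over $\Z$ or modulo $d$, can be solved by a graph traversal.

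\subsection{The Horn case}

A reduct of $(\Z;\suc)$ is \emph{Horn} if there is a $q$ such that, for each of its relations $R$, membership in $R$ depends only on $E(a)$ and the finite family $\mathcal E_R=\{E(a)\mid a\in R\}$ is closed under intersection.

\begin{lemma}\label{lem:horn}
A reduct $\Delta$ of $(\Z;\suc)$ is Horn if and only if some binary injective function preserves $\suc$ and $\Q.\Delta$.
\end{lemma}
\begin{proof}
Both $(\Q.\Z;\suc)$ and its square are disjoint unions of countably infinitely many copies of $(\Z;\suc)$. So there are binary injective functions on $\Q.\Z$ that preserve $\suc$. Any such $f$ satisfies $f(u+c,v+c)=f(u,v)+c$, and injectivity gives $E(f(a,b))=E(a)\cap E(b)$ for all tuples $a,b$. Let $R$ be defined by a Boolean combination of short equations. Tuples over $\Q.\Z$ realise the same sets $E(a)$ as tuples over $\Z$. Hence $f$ preserves $R$ in $\Q.\Delta$ if and only if $\mathcal E_R$ is closed under intersection.
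\end{proof}

\begin{proposition}\label{prop:horn}
If $\Delta$ is Horn, then $\Csp(\Delta)$ is in Ptime.
\end{proposition}
\begin{proof}
We maintain a set $\Sigma$ of short equations that hold in every solution of the instance, starting with $\Sigma=\emptyset$. If $\Sigma$ is unsatisfiable, reject. Otherwise compute a solution $s$ of $\Sigma$ in which variables from different connected components of $\Sigma$ are not close. Every short equation true in $s$ then follows from $\Sigma$. If $s$ solves the instance, accept.

If not, let $R(\bar x)$ be a violated constraint, and consider the members of $\mathcal E_R$ that include $E(s(\bar x))$. Every solution of the instance yields such a member, so we reject if there is none. Otherwise their intersection holds for $\bar x$ in every solution. It belongs to $\mathcal E_R$, so it properly includes $E(s(\bar x))$. Add its equations to $\Sigma$ and repeat. One of them is false in $s$, so each round joins two components or makes $\Sigma$ unsatisfiable. The number of rounds is therefore linear.
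\end{proof}

\subsection{Modular minimum and modular maximum}

Order, congruence, maxima, and minima of tuples are understood coordinatewise. For a set $I$ of coordinates, $\one_I$ is the tuple with entry $1$ on $I$ and $0$ elsewhere.

\begin{proposition}\label{prop:max}
If a reduct $\Delta$ of $(\Z;<)$ is preserved by $\max_d$ or by $\min_d$, then $\Csp(\Delta)$ is in Ptime.
\end{proposition}
\begin{proof}
By the symmetry $x\mapsto-x$ it suffices to treat $\max_d$. All congruences are modulo $d$. Instances that use an empty relation are rejected. For a nonempty relation $R$ of $\Delta$, call $x_i\equiv x_j+c$ \emph{valid} if it holds throughout $R$.

\emph{Claim 1. Every tuple that satisfies the valid congruences of $R$ is congruent to a tuple of $R$.}
Put $i$ and $j$ in the same class if $x_i-x_j$ is constant modulo $d$ on $R$. It suffices to show that for every $a\in R$, every class $B$, and every $t\geq0$, some tuple of $R$ is congruent to $a-t\one_B$. For each $j\notin B$, a suitable translate of a tuple of $R$ gives a $b^j\in R$ that is incongruent to $a$ in every coordinate of $B$, and whose $j$-th entry is congruent to $a_j$ and exceeds $q+\max_i a_i$. Starting from $a$, apply the maps $x\mapsto\max_d(x,b^j)$ in turn. The result $c\in R$ is congruent to $a$, equals $a$ on $B$, and exceeds $q+\max_i a_i$ outside $B$. Widening the gap above $B$ gives $c-t\one_B\in R$.

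Given an instance with $n$ variables, compute an assignment $\rho$ that satisfies the valid congruences of all its constraints. If there is none, reject. Put $N=(q+1)n+d$.

\emph{Claim 2. If the instance is satisfiable, then it has a solution congruent to $\rho$ with values in $[0,N]$.}
Take a solution $s$ as in Proposition~\ref{prop:np}, and let $s'(v)$ be the least integer that is at least $s(v)$ and congruent to $\rho(v)$. For a constraint $R(\bar x)$, Claim~1 and a translation give an $a\in R$ with $a\equiv\rho(\bar x)$ and $a\leq s(\bar x)$. Starting from $a$, apply the maps $y\mapsto\max_d(y,s(\bar x)+r)$ for $r=0,\dots,d-1$. The result is $s'(\bar x)$, which therefore lies in $R$.

It remains to look for such a solution. Start with the greatest assignment $u\equiv\rho$ whose values are at most $N$. While $u$ violates some constraint, list the satisfying assignments to the variables of that constraint that are congruent to $\rho$ and lie between $0$ and $u$. If there is none, reject. Otherwise their maximum also satisfies the constraint, and we lower $u$ to it on these variables. Throughout, $u$ stays above every solution as in Claim~2, so rejection is correct. If no constraint is violated, accept. There are at most $nN$ lowering steps, and each takes polynomial time because the arities are fixed.
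\end{proof}

\section{The Classification}\label{sect:class}

By Theorem~\ref{thm:reduce}, it remains to treat the case that $\suc$ is pp-definable in $\Gamma$. We assume this until Section~\ref{sect:conclude}. Equations $x=y+c$ may now be used in pp-definitions, so translates of pp-sets are pp-sets. Moreover, for a pp-definable relation $R$, a tuple $a$, and a set $I$ of coordinates, the \emph{line}
\[\{t\in\Z\mid a+t\one_I\in R\}\]
is a pp-set. To define it with variables $z,z'$, substitute $z'+a_i$ for $x_i$ in $R$ if $i\in I$, and $z+a_i$ otherwise.

\subsection{The period}

By Lemma~\ref{lem:sets}(a), the union of all finite pp-sets that contain $0$ is a subgroup $d\Z$ of $\Z$, with $d\geq0$. We call $d$ the \emph{period} of $\Gamma$. From now on congruences are modulo $d$, and congruence modulo $0$ is equality. Any two elements of a finite pp-set are congruent.

\begin{lemma}\label{lem:period}
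\begin{enumerate}
\item[(a)] Every progression $\{c,c+d,\dots,c+md\}$ is a pp-set.
\item[(b)] If $d\neq1$, then every pp-set with two incongruent elements is cofinite.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By sums and translations, it suffices to show that $\{0,d\}$ is a pp-set when $d\geq1$. Some finite pp-set contains $0$ and $d$, so there is a smallest pp-set $T$ containing them. We have $T\subseteq d\Z$ and $T=d-T$. Suppose that $md\in T$ for some $m\geq2$. The sum $S$ of $m$ copies of $T$ is a finite pp-set containing $0,d,\dots,md$. Let $v$ be largest with $v,v+d,\dots,v+md\in S$. The pp-set $S-(v+d)$ contains $0$ and $d$, so it includes $T$ and contains $md$. Hence $v+(m+1)d\in S$, contrary to the choice of $v$. Thus $T$ has no element above $d$, and by symmetry none below $0$.

(b) Such a set $S$ is infinite. If it is not cofinite, then by Lemma~\ref{lem:sets}(a) one of $S$ and $-S$, say $S$, is bounded below and contains all integers from some $N$ on. Then $S\cap(2N+1-S)$ is a finite pp-set containing $N$ and $N+1$, so $d=1$.
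\end{proof}

\subsection{The case of nonzero period}

Call a relation $R$ \emph{max-closed modulo $d$} if $\max(a,b)\in R$ for all $a,b\in R$ with $a\equiv b$. Define \emph{min-closed modulo $d$} in the same way.

\begin{lemma}\label{lem:hard}
Let $d\geq1$. If some relation of $\Gamma$ is not max-closed modulo $d$, and some relation of $\Gamma$ is not min-closed modulo $d$, then $\Csp(\Gamma)$ is NP-hard.
\end{lemma}
\begin{proof}
Let $a,b\in R$ be congruent with $\max(a,b)\notin R$. Put
\[B=\{x\mid x\equiv a,\ \min(a,b)\leq x\leq\max(a,b)\},\qquad U=\{x\in B\mid x\leq y\text{ for some }y\in R\cap B\}.\]
The condition $(x_1-z,\dots,x_n-z)\in U$ is pp-definable. Indeed, besides $R(y)$ it only requires the differences $x_l-z$, $y_l-z$, and $y_l-x_l$ to lie in certain progressions, and these are pp-sets by Lemma~\ref{lem:period}(a).

We have $a,b\in U$ and $\max(a,b)\notin U$. Let $w$ be a minimal element of $B\setminus U$. There are $i,j$ with $w_i>a_i$ and $w_j>b_j$, and $i\neq j$ because $w\leq\max(a,b)$. By minimality, lowering $w_i$, or $w_j$, or both by $d$ gives an element of $U$. Substitute $x_i=u+w_i-d$, $x_j=v+w_j-d$, and $x_l=z+w_l$ for all other $l$, and require $u-z,v-z\in\{0,d\}$. This is a pp-definition of
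\[N(z,u,v):\qquad u,v\in\{z,z+d\},\text{ and not both equal }z+d.\]
The dual argument, applied to a relation that is not min-closed modulo $d$, defines
\[O(z,u,v):\qquad u,v\in\{z,z+d\},\text{ and not both equal }z.\]

We reduce from 3-SAT. Take one variable $z$ and one variable for each literal, and read the value $z$ as false and $z+d$ as true. For complementary literals $u,v$, impose $N(z,u,v)\wedge O(z,u,v)$. Every clause can be written as $\neg u\vee\neg v\vee p$ with literals $u,v,p$. For it we impose
\[\exists u',v'\,\bigl(N(p,u',v')\wedge u'-u\in\{0,d\}\wedge v'-v\in\{0,d\}\bigr).\]
If $p=z+d$, this holds with $u'=v'=z+d$. If $p=z$, it holds exactly when $u$ and $v$ are not both $z+d$. So it expresses the clause.
\end{proof}

\subsection{The case of period other than one}

In this subsection $d\neq1$, and $R\subseteq\Z^n$ is pp-definable in $\Gamma$ and has degree at most $q$. We first show that the order of the clusters is irrelevant. This takes the place of the step of~\cite{BMM} that was refuted in~\cite{Pieper}.

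\begin{lemma}\label{lem:order}
If $a\in R$ and $E(a')=E(a)$, then $a'\in R$. In particular, $\Gamma$ is a reduct of $(\Z;\suc)$.
\end{lemma}
\begin{proof}
The tuples $a$ and $a'$ have the same clusters, with the same differences inside each cluster. Any order of the clusters can be reached by moving clusters to the top one at a time. So it suffices to show that a cluster $I$ of $a$ can be moved to the top without leaving $R$. Widen the gap above $I$, if there is one. Then both $a$ and $a+\one_I$ lie in $R$. The line $\{t\mid a+t\one_I\in R\}$ contains $0$ and $1$, so by Lemma~\ref{lem:period}(b) it contains all large $t$.
\end{proof}

\begin{lemma}[Separation]\label{lem:separate}
Suppose that $R$ is nonempty and that $x_i-x_j$ takes infinitely many values on $R$ whenever $i\neq j$. Then $R$ contains every tuple in which no two entries are close.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order} it suffices to find one such tuple in $R$. We use induction on $n$; the case $n\leq2$ is clear. Let $n\geq3$, and suppose that every tuple of $R$ has two close entries.

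For any coordinate $k$, the induction hypothesis applies to the projection of $R$ that omits $k$. So $R$ contains a tuple whose entries outside $k$ have pairwise distances larger than $2q$. This tuple has exactly one close pair of coordinates, and that pair contains $k$. Let $a\in R$ be one such tuple, with close pair $\{i,j\}$. Choose $k\notin\{i,j\}$, and let $b\in R$ be such a tuple with close pair $\{k,l\}$. Exchanging $i$ and $j$ if necessary, we have $l\neq i$. Thus $I=\{i,k\}$ contains neither $j$ nor $l$.

Let $M=2q+2$ and $z_u=2^uM$ for $u=1,\dots,n$, and put
\[t_1=z_j-z_i+a_i-a_j,\qquad t_2=z_l-z_k+b_k-b_l.\]
If $t_1\equiv t_2$, increase $z_k$ by one. This changes $t_2$ by one and leaves $t_1$ fixed, so in either case we have $t_1\not\equiv t_2$. No two entries of $z$ are close, and the numbers $z_v-z_u$ with $u\in I$ and $v\notin I$ differ pairwise by at least $M-1>2q$. Hence $\{i,j\}$ is the only close pair of $z+t_1\one_I$, and $E(z+t_1\one_I)=E(a)$. Likewise $E(z+t_2\one_I)=E(b)$.

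By Lemma~\ref{lem:order}, the line $\{t\mid z+t\one_I\in R\}$ contains $t_1$ and $t_2$. By Lemma~\ref{lem:period}(b) it is cofinite. But for large $t$, no two entries of $z+t\one_I$ are close, a contradiction.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $a,b\in R$. Put $i$ and $j$ in the same \emph{block} if $a_i-a_j\equiv b_i-b_j$, and fix a representative of each block. There is a $C$ with the following property. Every assignment of integers at pairwise distance larger than $C$ to the representatives extends to a tuple $c\in R$ such that
\[c_i-c_j\equiv a_i-a_j\quad\text{and}\quad|c_i-c_j|\leq C\qquad\text{for all $i,j$ in the same block.}\]
\end{lemma}
\begin{proof}
For all $i,j$ in the same block, add to $R$ the constraint that $x_i-x_j$ lies in the progression of step $d$ between $a_i-a_j$ and $b_i-b_j$. The resulting relation is pp-definable by Lemma~\ref{lem:period}(a), and it contains $a$ and $b$. For $i,j$ in different blocks, $x_i-x_j$ takes two incongruent values on it, and hence infinitely many values. Apply Lemma~\ref{lem:separate} to its projection onto the representatives. Take $C$ to bound the degree of this projection and the absolute values in the progressions.
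\end{proof}

Both remaining tractable cases follow from this lemma.

\begin{proposition}\label{prop:zero}
If $d=0$, then $\Gamma$ is Horn.
\end{proposition}
\begin{proof}
Let $R$ be a relation of $\Gamma$. By Lemma~\ref{lem:order}, membership in $R$ depends only on the short equations. Given $a,b\in R$, take $c\in R$ from Lemma~\ref{lem:blocks} with representatives at pairwise distance larger than $2C+q$. Inside a block, $a$, $b$, and $c$ have the same differences. No short equation between different blocks holds in $c$, and none holds in both $a$ and $b$. So $E(c)=E(a)\cap E(b)$.
\end{proof}

\begin{proposition}\label{prop:two}
If $d\geq2$ and $R$ is max-closed modulo $d$, then $\max_d$ preserves $R$. The same holds for $\min$.
\end{proposition}
\begin{proof}
Let $a,b\in R$ and $I=\{i\mid a_i\equiv b_i\}$. If $I$ is empty, then $\max_d(a,b)=a$. Otherwise $I$ is a block. In Lemma~\ref{lem:blocks}, give each representative a value congruent to its value in $b$. Put the representative of $I$ far below all entries of $b$, and put the other representatives far above them and far from each other. We obtain $c\in R$ with $c\equiv b$. So $b'=\max(b,c)$ lies in $R$. It equals $b$ on $I$ and $c$ elsewhere, and entries of $b'$ from different blocks are not close.

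Now translate each block of $b'$ other than $I$ so that it becomes congruent to $a$ and lies below all entries of $a$, keeping different blocks more than $q$ apart. By Lemma~\ref{lem:order}, the resulting tuple $b''$ lies in $R$. It is congruent to $a$, equals $b$ on $I$, and is below $a$ elsewhere. Hence $\max_d(a,b)=\max(a,b'')\in R$. The proof for $\min$ is dual.
\end{proof}

\subsection{Concluding the classification}\label{sect:conclude}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case~3, tractability is Proposition~\ref{prop:max}. In case~4, it follows from Lemma~\ref{lem:horn} and Proposition~\ref{prop:horn}. It remains to show that one of the five cases holds.

If $\Csp(\Gamma)$ is NP-hard, then case~5 holds by Proposition~\ref{prop:np}. Suppose that it is not. By Theorem~\ref{thm:reduce}, either case~1 or case~2 holds, or $\Csp(\Gamma)=\Csp(\Delta)$ for a reduct $\Delta$ of $(\Z;<)$ in which $\suc$ is pp-definable. Let $d$ be the period of $\Delta$.

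If $d=0$, then $\Delta$ is Horn by Proposition~\ref{prop:zero}, and case~4 holds by Lemma~\ref{lem:horn}. If $d\geq1$, then by Lemma~\ref{lem:hard} all relations of $\Delta$ are max-closed modulo $d$, or all are min-closed modulo $d$. So $\max_d$ or $\min_d$ preserves $\Delta$, by definition if $d=1$ and by Proposition~\ref{prop:two} if $d\geq2$. This is case~3.
\end{proof}

\section{Open Problems and Future Work}\label{sect:open}

We close with three questions about the reach of the method.
\begin{itemize}
\item Translation invariance is what turns binary relations into sets of integers. It also lets the first argument of $N$ vary in Lemma~\ref{lem:hard}, which is how ternary clauses arise. Can either step be adapted to the reducts of $(\Z;\suc,0)$, whose study was proposed in~\cite{BMM}?
\item Pieper~\cite{Pieper} also classifies the reducts of the triangular lattice graph and of the infinite regular trees. Do scales and periods have analogues that give elementary proofs of these results?
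\item Lemmas~\ref{lem:period}--\ref{lem:blocks} involve only finitely many relations at a time, whereas our reduction to successor uses a common bound $q$ on the degrees. The reduction in~\cite{Pieper} allows infinite signatures. Is there a version of Lemma~\ref{lem:unbounded} that does so as well?
\end{itemize}

\end{document}
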